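\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Random gradient states under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study gradient interfaces on $\Z^d$ in an i.i.d.\ external field $\xi$ (model A) and with random potentials (model B). For possibly nonconvex potentials with $V(s)\ge As^2-B$ and $V''\le C_2$, Cotar and K\"ulske constructed shift-covariant gradient Gibbs measures of every tilt for model A, when $d\ge3$ and the field is centered with finite variance.

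For the same potentials and any nonzero field, we prove that such a measure exists if and only if $d\ge3$, $\E|\xi(0)|^{d/(d-1)}<\infty$ and $\E\xi(0)=0$. For each $q\in[1,2]$ we also find the exact condition under which the gradients can have a finite $q$th moment. Finally, we prove existence theorems for both models with no upper bound on the growth of the potential.
\end{abstract}

\section{Introduction}

\subsection{The setup}

An effective interface is the graph of a random height function $\phi:\Z^d\to\R$, whose energy depends on the height differences across bonds. We consider the two kinds of quenched disorder treated by Cotar and K\"ulske \cite{CK}.

Bonds are oriented as $b=(x,x+e_i)$. A function $f$ on bonds is also viewed as a vector field, with components $f_i(x)=f(x,x+e_i)$. The gradient and its adjoint are
\[
\nabla_i\phi(x)=\phi(x+e_i)-\phi(x),\qquad
\nabla^*f(x)=\sum_{i=1}^d\bigl(f_i(x-e_i)-f_i(x)\bigr).
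\]
We call $\Phi:\R\to\R$ \emph{superlinear} if it is continuous and $\Phi(s)/|s|\to\infty$ as $|s|\to\infty$. An \emph{environment} $\omega$ consists of superlinear potentials $V_b$ and real numbers $\xi(x)$. Its Hamiltonian in a finite set $\Lambda$ is
\[
H_\Lambda[\omega](\phi)=\sum_{b\cap\Lambda\ne\emptyset}V_b(\nabla\phi(b))-\sum_{x\in\Lambda}\xi(x)\phi(x).
\]
The environment is random, and $\E$ is the expectation over it.
\begin{itemize}
\item[(A)] In model A, $V_b=V$ is deterministic, and the $\xi(x)$ are i.i.d.\ and not almost surely zero. No moment is assumed. We write $\xi$ in place of $\omega$.
\item[(B)] In model B, $\xi=0$ and the family $(V_b)$ has a shift-invariant law.
\end{itemize}
The sign and normalization of the field term can be absorbed into the law of $\xi$. Apart from evenness, which we do not need, the hypothesis of \cite{CK} on the potential in model A is
\begin{equation}\label{V}
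V\in C^2(\R),\qquad V(s)\ge As^2-B,\qquad V''(s)\le C_2\qquad(s\in\R),
\end{equation}
with $A,C_2>0$ and $B\in\R$. Such a potential can be far from convex: $sV'(s)$ may be negative for arbitrarily large $s$.

\subsection{Gradient Gibbs measures}

Let $\chi=\{\nabla\phi:\phi\in\R^{\Z^d}\}$, with the product topology. For $\eta=\nabla\phi\in\chi$, let $\mu_\Lambda^\eta[\omega]$ be the law of $\eta+\nabla\psi$, where $\psi$ vanishes off $\Lambda$ and has density proportional to $\exp(-H_\Lambda[\omega](\phi+\psi))$ on $\R^\Lambda$. A probability measure $\mu$ on $\chi$ is a \emph{gradient Gibbs measure} for $\omega$ if it satisfies the DLR equations $\int\mu(d\eta)\,\mu_\Lambda^\eta[\omega]=\mu$ for all finite $\Lambda$. Lattice shifts are denoted by $\tau_x$.

\begin{defn}
A \emph{random gradient state} is a measurable map $\omega\mapsto\mu[\omega]$ such that $\mu[\omega]$ is almost surely a gradient Gibbs measure for $\omega$, and $\mu[\tau_x\omega]=\mu[\omega]\circ\tau_x^{-1}$ for all $x$. It has a \emph{finite $q$th moment} if $\E\mu[\omega](|\eta(b)|^q)<\infty$ for all $b$. It has \emph{tilt} $u\in\R^d$ if it has a finite first moment and $\E\mu[\omega](\eta_i(x))=u_i$ for all $x$ and $i$.
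\end{defn}

\subsection{Main results}

Without disorder, Funaki and Spohn \cite{FS} constructed gradient Gibbs measures of every tilt for uniformly convex potentials. For model A with finite variance, van Enter and K\"ulske \cite{EK} proved nonexistence in $d=2$. The main theorem of \cite{CK} (Theorem 1.7 there) gives a state of every tilt, with a finite second moment, when \eqref{V} holds, $d\ge3$, $\E\xi(0)=0$ and $\E\xi(0)^2<\infty$.

Later work on model A has dealt mainly with uniformly convex potentials. It includes uniqueness \cite{CK2}, convergence of finite-volume measures \cite{Da}, and the sharp fluctuation bounds of Dario, Harel and Peled \cite{DHP}, whose gradient bounds also cover some nonconvex potentials. These papers all assume finite variance. Recently the construction of \cite{CK} was adapted in \cite{BCS} to obtain ergodic measures for a class of nonconvex models without an external field.

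The Gaussian case $V(s)=s^2/2$ suggests a different threshold. For $d\ge3$ the mean gradient at $x$ is formally $u+\sum_y\nabla\Gamma(x-y)\xi(y)$, where $\Gamma$ is the Green's function of $\nabla^*\nabla$. Since $|\nabla\Gamma(y)|$ is of order $|y|^{1-d}$, the terms tend to zero almost surely exactly when $\xi(0)$ has a moment of order
\[
\alpha:=\frac d{d-1}.
\]
We show that this is the threshold for every potential satisfying \eqref{V}. For $d\ge2$ put
\[
M_q(t)=\begin{cases}
|t|^\alpha,&1\le q<\alpha,\\
|t|^\alpha\log(2+|t|),&q=\alpha,\\
|t|^q,&q>\alpha,
\end{cases}
\]
and consider the condition
\[
(\mathrm C_q)\qquad d\ge3,\qquad \E M_q(\xi(0))<\infty,\qquad \E\xi(0)=0 .
\]

\begin{thm}[Model A]\label{main}
Let $d\ge1$, $u\in\R^d$, and let $V$ satisfy \eqref{V}. A random gradient state with tilt $u$ exists if and only if
\[
d\ge3,\qquad \E|\xi(0)|^{d/(d-1)}<\infty,\qquad \E\xi(0)=0 .
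\]
More generally, for each $q\in[1,2]$, a random gradient state with tilt $u$ and a finite $q$th moment exists if and only if $(\mathrm C_q)$ holds.
\end{thm}

Existence for $q=2$ is the theorem of \cite{CK}. As an example of the new range, a symmetric stable field in $d=3$ admits a state with tilt $u$ precisely when its index exceeds $3/2$.

Necessity holds for a larger class of potentials. The next theorem extends the nonexistence results of \cite{EK} and \cite[Theorem 1.8]{CK}.

\begin{thm}[Model A]\label{nec}
Let $V\in C^1(\R)$ be superlinear and let $q\ge1$. Suppose that there is a random gradient state for which $J(b)=\mu[\xi](V'(\eta(b)))$ is almost surely defined and $\E|J(b)|^q<\infty$ for all $b$. Then $(\mathrm C_q)$ holds.
\end{thm}

We can also dispense with the upper bounds on the potentials.

\begin{thm}[Model A]\label{gen}
Let $V$ be continuous and let $u\in\R^d$.
\begin{itemize}
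\item[(a)] If $V-V_0$ is bounded for some $V_0\in C^2(\R)$ with $V_0''\ge A>0$, and $(\mathrm C_1)$ holds, then there is a random gradient state with tilt $u$.
\item[(b)] If $V(s)\ge A|s|^p-B$ for some $A>0$ and $p>1$, and $(\mathrm C_{p/(p-1)})$ holds, then there is a random gradient state with tilt $u$ and a finite $p$th moment.
\end{itemize}
\end{thm}

With $p=2$, part (b) gives the conclusion of \cite{CK} from the quadratic lower bound alone. With $p>d$, it requires only the moment of order $\alpha$. If $V\in C^1(\R)$ and $|V'(s)|\le C(1+|s|^{p-1})$, the condition in (b) is also necessary, by Theorem \ref{nec}. We do not decide whether $(\mathrm C_1)$ suffices for every continuous $V\ge As^2-B$.

\begin{thm}[Model B]\label{B}
Let $d\ge1$, $u\in\R^d$, and let $\Phi\ge0$ be superlinear. Assume that for each $b=(x,x+e_i)$ the random variables
\[
B_b=\sup_{s\in\R}\bigl(\Phi(s)-V_b(s)\bigr)_+,\qquad B_b'=\max_{|s-u_i|\le1}V_b(s)_+
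\]
are integrable. Then there is a random gradient state with tilt $u$ and $\E\mu[\omega](\Phi(\eta(b)))<\infty$.
\end{thm}

In \cite{CK} the corresponding hypothesis is $As^2-B_b\le V_b(s)\le C_2s^2$. Theorem \ref{B} is a short extension of the free energy argument given there.

The main work is the existence part of Theorem \ref{main}. When the variance is infinite, the free energy per site diverges, so the comparison with Gaussian partition functions in \cite{CK} gives no bound. Without convexity, we also have no estimate for the response to a change of one field variable. We proceed in three steps.
\begin{enumerate}
\item Moments under the Gibbs measure are bounded by moments of a ground state for a modified potential. The divergent energy cancels in this comparison.
\item The ground state solves a linear equation which is a small finite-range perturbation of a uniformly elliptic one. The reason is that it almost attains the convex envelope of the potential.
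\item The coefficients of this equation depend on the field in an uncontrolled way. We therefore use a deterministic duality estimate, in which each $\xi(x)$ is spread over a cube of radius about $|\xi(x)|^{1/(d-1)}$. The moment condition says that these cubes have finite mean volume.
\end{enumerate}

Section \ref{prelim} contains the compactness argument and the analytic tools. Section \ref{secA} proves Theorems \ref{nec}, \ref{main} and \ref{gen}(a). Section \ref{secB} proves Theorem \ref{B} and deduces Theorem \ref{gen}(b).

\section{Preliminary notions}\label{prelim}

Let $\T=(\Z/N\Z)^d$ and $n=N^d$. Distances between sites are taken in the supremum norm, and $Q_r(x)$ is the set of sites within distance $r$ of $x$. We write $\|f\|_{p,S}$ for the $\ell^p$ norm over a set of sites $S$, and omit $p$ if $p=2$ and $S$ if $S=\T$. The mean of $v$ over $S$ is $(v)_S$. For a vector field $f$ and $U:\R\to\R$, we abbreviate $\sum_{x\in S}\sum_iU(f_i(x))$ to $\sum_SU(f)$. We put $q'=q/(q-1)$, and call the numbers $1,2,4,\dots$ \emph{dyadic}. Constants $C$ never depend on $N$ or on the realization of the disorder.

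\subsection{Periodic approximation}

Fix $u$. For an $N$-periodic environment $\omega$ whose field $\zeta$ has sum zero over $\T$, let
\begin{equation}\label{H}
H(\phi)=\sum_{b}V_b\bigl((u+\nabla\phi)(b)\bigr)-\langle\zeta,\phi\rangle,\qquad\phi\in\R^\T,
\end{equation}
where $b$ runs over the bonds of $\T$. This is invariant under adding constants to $\phi$, and integrals over $\phi$ are taken on $\{\phi(0)=0\}$. Let $\mu_N[\omega]$ be the law of the periodic field $\eta=u+\nabla\phi$ under $Z^{-1}e^{-H(\phi)}d\phi$. For superlinear $\Psi\ge0$, keeping only the bonds of a spanning tree gives
\begin{equation}\label{tree}
\int\exp\Bigl(-\sum_\T\Psi(u+\nabla\phi)\Bigr)d\phi\le\Bigl(\int_\R e^{-\Psi}\Bigr)^{n-1}.
\end{equation}

In all our applications there is a fixed superlinear $\Phi$ such that $B_b=\sup(\Phi-V_b)_+$ is finite. We record $B_b$ as an extra coordinate of $\omega$. Environments then lie in the Polish space of families $(V_b,B_b,\xi(x))$ with $V_b\ge\Phi-B_b$, with the product topology and locally uniform convergence of the $V_b$.

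The \emph{periodization} $\omega_N$ of $\omega$ is obtained as follows. Keep the sites of $[0,N)^d$ and the bonds starting at them. Replace $\xi$ by $\zeta=\xi-\bar\xi$, where $\bar\xi$ is its mean over this box. Extend periodically, and apply an independent uniform shift. The law of $\omega_N$ is shift-invariant. In model B it converges to the law of $\omega$ by stationarity. In model A with $\E\xi(0)=0$ the same is true even conditionally on $\xi$, for almost every $\xi$, by the ergodic theorem.

The following is a disordered version of the torus construction in \cite{FS}.

\begin{lem}\label{limit}
Along a sequence $N\to\infty$, let $\omega_N$ be random $N$-periodic environments with shift-invariant laws and fields of sum zero, converging in law to $\omega$. Suppose that, for some superlinear $\Psi\ge0$,
\[
\sup_N\frac1n\,\E\mu_N[\omega_N]\Bigl(\sum_\T\Psi(\eta)\Bigr)<\infty .
\]
Then there is a random gradient state with tilt $u$ and $\E\mu[\omega](\Psi(\eta(b)))<\infty$.
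\end{lem}

\begin{proof}
The joint law $P_N$ of $(\omega_N,\eta)$ is shift-invariant. Hence $P_N(\Psi(\eta(b)))$ is bounded, and $P_N(\eta_i(x))=u_i$ because $(\eta_i)_\T=u_i$. Thus $(P_N)$ is tight and $\eta(b)$ is uniformly integrable. A subsequential limit $P$ is shift-invariant, has the law of $\omega$ as its first marginal, and satisfies $P(\eta_i(x))=u_i$ and $P(\Psi(\eta(b)))<\infty$.

Let $F(\omega,\eta)$ be bounded, continuous and local, and put $F_\Lambda(\omega,\eta)=\mu_\Lambda^\eta[\omega](F(\omega,\cdot))$. This function is bounded. It is continuous by dominated convergence, since $V_b\ge\Phi-B_b$. For large $N$ we have $P_N(F_\Lambda)=P_N(F)$, so $P(F_\Lambda)=P(F)$.

Take $F=F_1(\omega)F_2(\eta)$, with $F_2$ in a countable determining class. It follows that the conditional law $\mu[\omega]$ of $\eta$ given $\omega$ satisfies the DLR equations almost surely. By uniqueness of conditional laws it is covariant outside a shift-invariant null set. On that set we redefine it as the point mass at the constant field $u$.
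\end{proof}

\subsection{Elliptic estimates}

In this subsection $d\ge3$. We use the discrete Poincar\'e and Sobolev inequalities
\begin{equation}\label{PS}
\|v-(v)_Q\|_Q\le Cr\|\nabla v\|_Q,\qquad \|v-c\|_{2d/(d-2)}\le C\|\nabla v\|,
\end{equation}
where $Q$ is a cube of side $r$, and $c$ is the mean or a median of $v$ on $\T$.

We also use the De Giorgi--Nash--Moser theorem on $\Z^d$ \cite{De1,De2}, in the following form (see also \cite{AuC}). It is the H\"older estimate combined with the Caccioppoli and Poincar\'e inequalities.

\begin{prop}\label{DG}
For $\lambda\in(0,1]$ there are $\gamma,C>0$, depending only on $d$ and $\lambda$, with the following property. If $\lambda\le a(b)\le\lambda^{-1}$ for all bonds and $\nabla^*(a\nabla w)=0$ on $Q_{R-1}(x)$, then
\[
\rho^{1-d/2}\|\nabla w\|_{Q_\rho(x)}\le C(\rho/R)^\gamma R^{1-d/2}\|\nabla w\|_{Q_R(x)},\qquad1\le\rho\le R .
\]
\end{prop}

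An operator $K$ on vector fields has \emph{range} $L$ if its matrix entries vanish between sites at distance greater than $L$. The next lemma is a Campanato-type perturbation argument; compare Auscher's stability theorem \cite{Au}. It is essential that $\eps_0$ does not depend on the range.

\begin{lem}\label{pert}
There is $\eps_0=\eps_0(d,\lambda)\in(0,\lambda/2]$ such that the following holds. Let $\lambda\le a\le\lambda^{-1}$, let $K$ have range $L$ and $\ell^2$ operator norm at most $\eps_0$, and let
\[
\nabla^*\bigl((a+K)\nabla v\bigr)=\nabla^*f\quad\text{on }\T .
\]
Put $D_x(\rho)=\rho^{1-d/2}\|\nabla v\|_{Q_\rho(x)}$. For $q\in(1,2]$ and dyadic $r\le N/4$,
\[
\sum_{\rho\le r}D_x(\rho)\le CD_x(r)+C\kappa(r)^{1/q}\|f\|_{q',Q_r(x)},
\qquad \kappa(r):=\sum_{\rho\le r}\rho^{d-q(d-1)} .
\]
Both sums are over dyadic $\rho$, and $C=C(d,\lambda,L,q)$.
\end{lem}

\begin{proof}
We omit $x$ and put $F(\rho)=\rho^{1-d/2}\|f\|_{Q_\rho}$. Let $L\le R\le r/2$. Let $w$ agree with $v$ off $Q_{R-1}$ and solve $\nabla^*(a\nabla w)=0$ on $Q_{R-1}$. Testing both equations with $v-w$ gives
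\[
\lambda\|\nabla(v-w)\|\le\|f-K\nabla v\|_{Q_R}\le\|f\|_{Q_R}+\eps_0\|\nabla v\|_{Q_{2R}} .
\]
Apply Proposition \ref{DG} to $w$, with $2R=k\rho$ and $k\ge2$ dyadic. We obtain
\[
D(\rho)\le C_0\bigl(k^{-\gamma}+\eps_0k^{d/2}\bigr)D(k\rho)+C_0k^{d/2}F(k\rho),\qquad L\le\rho\le r/k,
\]
with $C_0=C_0(d,\lambda)$. Choose $k$, and then $\eps_0$, so that the coefficient of $D(k\rho)$ is at most $1/2$. Sum over $\rho$ and absorb. The scales $\rho<L$ and $\rho>r/k$ are bounded in number, and are handled by $D(\rho)\le CD(2\rho)$. Hence
\[
\sum_{\rho\le r}D(\rho)\le CD(r)+C\sum_{\rho\le r}F(\rho).
\]
Let $S_1=Q_1$ and $S_\rho=Q_\rho\setminus Q_{\rho/2}$ for $\rho\ge2$. Summing a geometric series, which uses $d\ge3$, and applying H\"older's inequality twice, we get
\[
\sum_{\rho\le r}F(\rho)\le C\sum_{\rho\le r}\rho^{1-d/2}\|f\|_{S_\rho}
\le C\sum_{\rho\le r}\rho^{1-d/q'}\|f\|_{q',S_\rho}
\le C\kappa(r)^{1/q}\|f\|_{q',Q_r}.\qedhere
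\]
\end{proof}

\subsection{The convex envelope}

\begin{lem}\label{env}
Let $U$ satisfy \eqref{V}. Let $W$ be its convex envelope and $W'$ the right derivative of $W$.
\begin{itemize}
\item[(i)] $(U'-W')^2\le2C_2(U-W)$, and $|U'(s)|+|W'(s)|\le C(1+|s|)$.
\item[(ii)] There are $\lambda>0$ and $a:\R\to[\lambda,\lambda^{-1}]$ with $|W'(s)-a(s)s|\le C$.
\item[(iii)] For each $s\in\R$ there is $\sigma_s:\Z\to\R$ with $|\sigma_s|\le C(1+|s|)$ such that each increment $t=\sigma_s(k+1)-\sigma_s(k)$ satisfies $U(s+t)=W(s)+W'(s)t$.
\end{itemize}
\end{lem}

\begin{proof}
For all $t$,
\[
W(s)+W'(s)t\le U(s+t)\le U(s)+U'(s)t+C_2t^2/2 .
\]
Taking $t=(W'(s)-U'(s))/C_2$ gives the first inequality in (i). Since $As^2-B\le W\le U\le C(1+s^2)$, convexity gives $|W'(s)|\le C(1+|s|)$, and the bound on $U'$ follows.

Also $sW'(s)\ge W(s)-W(0)\ge As^2-C$. So (ii) holds with $a(s)=W'(s)/s$ for large $|s|$ and $a(s)=1$ otherwise.

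The supporting line of $W$ at $s$ with slope $W'(s)$ touches $W$ on a compact interval $[s_-,s_+]$, and it touches $U$ at both endpoints. The quadratic lower bound gives $|s_\pm|\le C(1+|s|)$. Write $s=s_-+\vartheta(s_+-s_-)$ with $\vartheta\in[0,1]$, and put $\sigma_s(k)=-(s_+-s_-)(k\vartheta-\lfloor k\vartheta\rfloor)$. Then $s+\sigma_s(k+1)-\sigma_s(k)\in\{s_-,s_+\}$, which proves (iii).
\end{proof}

\section{Model A}\label{secA}

We first prove nonexistence. We then estimate ground states on the torus and deduce Theorem \ref{main}. The last subsection treats potentials of faster growth.

\subsection{Nonexistence}

\begin{proof}[Proof of Theorem \ref{nec}]
As in \cite{EK}, integrate $\partial e^{-H_{\{x\}}}/\partial\phi(x)$ over $\phi(x)$ and use the DLR equation at $x$. This gives
\begin{equation}\label{div}
\nabla^*J=\xi\quad\text{almost surely.}
\end{equation}
The field $J$ is a covariant function of $\xi$. Hence $\E|\xi(0)|^q<\infty$ and $\E\xi(0)=0$. Moreover, every bounded covariant function $f$ on the sites satisfies $\E[\xi(0)f(0)]=\E[J(0)\cdot\nabla f(0)]$.

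\emph{Step 1: test functions.} Let $g_t:\Z^d\to[0,\infty)$, $t\in\R$, be uniformly bounded, with a common finite support. Assume that $g_t=0$ for $t\le0$ and that
\begin{equation}\label{sparse}
\E\,\#\{y\ne0:g_{\xi(0)}(y)>0\}\le\tfrac12 .
\end{equation}
Put $f(y)=\max_xg_{\xi(x)}(y-x)$ and $Y=\max_{x\ne0}g_{\xi(x)}(-x)$. Then $Y$ is independent of $\xi(0)$, so $\E[\xi(0)Y]=0$. By \eqref{sparse}, $Y=0$ with probability at least $1/2$. Therefore
\begin{equation}\label{test}
\E[J(0)\cdot\nabla f(0)]=\E\bigl[\xi(0)\bigl(g_{\xi(0)}(0)-Y\bigr)_+\bigr]\ge\tfrac12\,\E\bigl[\xi(0)g_{\xi(0)}(0)\bigr].
\end{equation}

\emph{Step 2: the moment of order $\alpha$.} Let $d\ge2$. For $\delta,T>0$ put $R(t)=\delta t^{1/(d-1)}$ if $0<t\le T$, and $R(t)=0$ otherwise. Take $g_t(y)=(R(t)-|y|)_+$. Let $I=\E[\xi(0)^\alpha;0<\xi(0)\le T]$, and suppose that $I>0$.

At most $(3R)^d$ sites satisfy $0<|y|<R$. So \eqref{sparse} holds if we choose $\delta$ by $(3\delta)^dI=1/2$. Since $|\nabla_if|\le1$, \eqref{test} gives $\delta I\le C\,\E|J(0)|$, that is, $I^{1/\alpha}\le C\,\E|J(0)|$. Let $T\to\infty$, and repeat the argument for $(-\xi,-J)$. This proves $\E|\xi(0)|^\alpha<\infty$.

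\emph{Step 3: the case $q=\alpha$.} Now fix $\delta$ with $(3\delta)^d\E|\xi(0)|^\alpha\le1/2$, and take
\[
g_t(y)=R(t)\log_+\frac{R(t)}{1+|y|},\qquad I'=\E\bigl[R(\xi(0))^d\log_+R(\xi(0))\bigr].
\]
Again \eqref{sparse} holds. We have
\[
\sum_y|\nabla g_t(y)|^d\le CR(t)^d\log_+R(t),\qquad |\nabla_if(0)|^d\le\sum_x|\nabla_ig_{\xi(x)}(-x)|^d ,
\]
so $\E|\nabla f(0)|^d\le CI'$. The right side of \eqref{test} equals $\frac12\delta^{1-d}I'$. By H\"older's inequality, $I'\le C(\E|J(0)|^\alpha)^{1/\alpha}(I')^{1/d}$, with $C$ independent of $T$. Letting $T\to\infty$ for both signs gives $\E M_\alpha(\xi(0))<\infty$.

\emph{Step 4: the dimension.} If $d=1$, then \eqref{div} makes the sums $\sum_{x=1}^N\xi(x)=J(0)-J(N)$ tight. This is impossible for a nondegenerate random walk.

If $d=2$, Step 2 gives finite variance, and we can argue as in \cite{EK}. For nonzero $g\in C_c^\infty(\R^2)$, \eqref{div} yields
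\[
\frac1N\sum_x\xi(x)g(x/N)=\frac1{N^2}\sum_{x,i}J_i(x)\,\partial_ig(x/N)+o(1)\quad\text{in }L^1 .
\]
By the ergodic theorem the right side tends to $\sum_i\E J_i(0)\int\partial_ig=0$. By the central limit theorem the left side has a nondegenerate Gaussian limit. Hence $d\ge3$.
\end{proof}

\subsection{Ground states}

In this subsection $d\ge3$, $U$ satisfies \eqref{V}, and $W$ is its convex envelope. Given $\zeta\in\R^\T$ with sum zero, a \emph{ground state} is any global minimizer $\phi$ of $\sum_\T U(u+\nabla\phi)-\langle\zeta,\phi\rangle$. Ground states exist by coercivity. We write $\eta=u+\nabla\phi$.

The first lemma combines two standard devices from relaxation theory, laminates and De Giorgi's choice of a gluing layer. See \cite{AC} for the relaxation of lattice energies.

\begin{lem}\label{relax}
For each $\eps>0$ there are $L$ and $C_\eps$ such that, for $N\ge10L$, every ground state and every $z\in\T$ satisfy
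\[
\|U'(\eta)-W'(\eta)\|_{Q_L(z)}\le\eps\|\eta\|_{Q_{2L}(z)}+C_\eps\bigl(1+\|\zeta\|_{Q_{2L}(z)}\bigr).
\]
\end{lem}

\begin{proof}
Adding a constant to $U$, we may assume $W\ge0$. We take $z=0$, lift to $\Z^d$, and add $u\cdot x$ to $\phi$, so that $\eta=\nabla\phi$. Let $\ell\ge2$ be an integer and $L=20\ell^3$. In this proof $C$ does not depend on $\ell$. For a set $S$, let $S^+$ be its $3\ell^2$-neighborhood. Put $E(S)=\sum_{x\in S}(1+|\eta(x)|^2)$ and $E=E(Q_{2L})$.

\emph{Step 1: a competitor.} Let $\bar\phi(x)=(\phi)_{Q_{\ell^2}(x)}$. Partition $\Z^d$ into cubic blocks of $\ell^d$ sites, and let $P(x)$ be the mean of $\nabla\bar\phi$ over the block containing $x$. With $\sigma_s$ from Lemma \ref{env}(iii), define
\[
\psi(x)=\bar\phi(x)+\sum_i\sigma_{P_i(x)}(x_i).
\]
The field $\nabla\bar\phi$ is a local average of $\eta$, and its differences are convolutions of $\eta$ with kernels of $\ell^1$ norm at most $\ell^{-2}$. Using Poincar\'e's inequality in each block and $|\psi-\bar\phi|\le C(1+|P|)$, we obtain, for every finite $S$,
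\begin{equation}\label{comp1}
\|P\|_S^2+\ell^2\|\nabla\bar\phi-P\|_S^2+\|\nabla\psi\|_S^2+\ell^{-4}\|\psi-\phi\|_S^2\le CE(S^+).
\end{equation}
We claim that if $S$ is a union of blocks, then
\begin{equation}\label{comp2}
\sum_SU(\nabla\psi)\le\sum_{S^+}W(\eta)+\frac C\ell E(S^+).
\end{equation}
Put $t_i(x)=P_i(x)+\sigma_{P_i(x)}(x_i+1)-\sigma_{P_i(x)}(x_i)$. Apply Lemma \ref{env}(iii) and telescope along the lines of each block. This gives
\[
\sum_SU(t)\le\sum_SW(P)+\frac C\ell E(S^+).
\]
By Jensen's inequality, $\sum_SW(P)\le\sum_SW(\nabla\bar\phi)\le\sum_{S^+}W(\eta)$. It remains to compare $\nabla\psi$ with $t$.

On bonds inside a block, $\nabla\psi=t+\nabla\bar\phi-P$. By Lemma \ref{env}(i), \eqref{comp1} and the Cauchy--Schwarz inequality, replacing $t$ by $\nabla\psi$ on these bonds costs at most $C\ell^{-1}E(S^+)$. On a bond $(x,x+e_i)$ joining two blocks,
\[
U(\nabla_i\psi(x))\le C\bigl(1+|P(x)|^2+|P(x+e_i)|^2+|\nabla\bar\phi(x)-P(x)|^2\bigr).
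\]
These are a fraction $1/\ell$ of the bonds starting in each block, and $P$ is constant on blocks. Their total contribution is therefore also at most $C\ell^{-1}E(S^+)$. This proves \eqref{comp2}.

\emph{Step 2: gluing.} Divide $Q_{2L}\setminus Q_L$ into $\ell$ shells of width $20\ell^2$. One of them, $T=Q_{R+20\ell^2}\setminus Q_R$, has $E(T)\le E/\ell$. Let $S$ be the union of the blocks meeting $Q_{R+4\ell^2}$, and let $S'=Q_{R+16\ell^2}\setminus S$. Both $S^+\setminus S$ and $(S')^+$ lie in $T$.

Choose $0\le\theta\le1$ with $\theta=1$ on $Q_{R+6\ell^2}$, $\theta=0$ off $Q_{R+15\ell^2}$, and $|\nabla_i\theta|\le\ell^{-2}$. Put $\tilde\phi=\phi+\theta(\psi-\phi)$. Then $\nabla\tilde\phi=\nabla\psi$ on $S$, and $\nabla\tilde\phi=\eta$ off $S\cup S'$. By \eqref{comp1},
\[
\sum_{S'}U(\nabla\tilde\phi)\le CE(T),\qquad\|\tilde\phi-\phi\|\le C\ell^2E^{1/2}.
\]
Minimality of $\phi$, the bound $U\ge0$ and \eqref{comp2} now give
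\[
\sum_SU(\eta)\le\sum_SW(\eta)+\frac{CE}\ell+C\ell^2E^{1/2}\|\zeta\|_{Q_{2L}} .
\]
Since $U\ge W$ and $S\supset Q_L$, we get $\sum_{Q_L}(U-W)(\eta)\le CE/\ell+C\ell^5\|\zeta\|_{Q_{2L}}^2$. Apply Lemma \ref{env}(i) and take $\ell$ large.
\end{proof}

We next turn this estimate into a linear equation. Take $\lambda$ from Lemma \ref{env}(ii), and then $\eps_0$ from Lemma \ref{pert}.

\begin{lem}\label{lin}
There are $L$ and $C$, depending only on $d$, $U$ and $u$, such that for $N\ge10L$ every ground state solves an equation
\begin{equation}\label{lineq}
\nabla^*\bigl((a+K)\nabla\phi\bigr)=\zeta+\nabla^*h .
\end{equation}
Here $\lambda\le a\le\lambda^{-1}$, the operator $K$ has range $3L$ and norm at most $\eps_0$, and
$|h(y)|\le C(1+\max_{Q_{3L}(y)}|\zeta|)$ for all $y$.
\end{lem}

\begin{proof}
Let $L$ be given by Lemma \ref{relax}, for an $\eps$ chosen below. Take a maximal set of sites $z$ at mutual distances greater than $L$. The cubes $Q_L(z)$ cover $\T$, and no site lies in more than $C_d$ of the cubes $Q_{2L}(z)$, where $C_d$ depends only on $d$.

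Split $U'(\eta)-W'(\eta)$ into fields $j^z$ with disjoint supports contained in the cubes $Q_L(z)$. By Lemma \ref{relax}, we can write $j^z=k^z+h^z$, where both summands are scalar multiples of $j^z$ and
\[
\|k^z\|\le\eps\|\eta\|_{Q_{2L}(z)},\qquad\|h^z\|\le C_\eps\bigl(1+\|\zeta\|_{Q_{2L}(z)}\bigr).
\]
Omitting the terms with zero denominator, define
\[
Kf=\sum_z\frac{\langle\eta1_{Q_{2L}(z)},f\rangle}{\|\eta\|_{Q_{2L}(z)}^2}\,k^z .
\]
Then $K\eta=\sum_zk^z$, the range of $K$ is $3L$, and $\|Kf\|^2\le C_d\eps^2\|f\|^2$. Choose $\eps=\eps_0/\sqrt{C_d}$.

With $a(b)=a(\eta(b))$ from Lemma \ref{env}(ii), we have $U'(\eta)=(a+K)\nabla\phi-h$, where
\[
-h=(a+K)u+\bigl(W'(\eta)-a\eta\bigr)+\sum_zh^z .
\]
This field obeys the stated bound. So \eqref{lineq} is the Euler--Lagrange equation $\nabla^*U'(\eta)=\zeta$.
\end{proof}

Now fix $q\in(1,2]$, and let $\zeta=\xi-\bar\xi$ with $\xi\in\R^\T$. Let $r_x$ be the least dyadic number with $r_x^{d-1}\ge|\xi(x)|$, and put
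\[
I_x=Q_{r_x}(x),\qquad \nu_x=1+\#\{y\ne x:|y-x|\le2r_y\}.
\]
Considering the three cases in the definition of $M_q$, we find
\begin{equation}\label{Mq}
r_x^d+|\xi(x)|^q\kappa(r_x)\le C\bigl(1+M_q(\xi(x))\bigr).
\end{equation}
The weights $\nu_x$ control the overlap of the cubes:
\begin{equation}\label{overlap}
\sum_x\nu_x^{-2}1_{I_x}\le\sum_{k\ge1}k^{-2}\le2 .
\end{equation}
Indeed, list the cubes containing a given site by nonincreasing radius. If $I_x$ is the $k$th, then every earlier $I_y$ has $|y-x|\le2r_y$, so $\nu_x\ge k$.

Finally, define
\[
\hat\xi=\sum_x\xi(x)\Bigl(\frac{1_{I_x}}{|I_x|}-\frac1n\Bigr),\qquad
X_N=\frac1n\Bigl(\|\hat\xi\|_*^2+\sum_x\nu_x^2\bigl(1+M_q(\xi(x))\bigr)\Bigr),
\]
where $\|g\|_*=\sup\{\langle g,v\rangle:\|\nabla v\|\le1\}$ is a Hilbert norm on functions of sum zero. Note that $X_N\ge1$.

\begin{prop}\label{det}
If $N\ge10L$ and $\max_xr_x\le N/4$, then every ground state satisfies $\|\nabla\phi\|_q^q\le CnX_N$.
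\end{prop}

\begin{proof}
We use duality, as for linear equations with measure data \cite{LSW}. Let $\|f\|_{q'}^{q'}=n$. It suffices to prove that $|\langle f,\nabla\phi\rangle|\le CnX_N^{1/q}$.

Since $\|K\|\le\lambda/2$, the equation $\nabla^*((a+K^*)\nabla v)=\nabla^*f$ has a solution with $\|\nabla v\|\le C\|f\|\le Cn^{1/2}$. By \eqref{lineq},
\begin{equation}\label{dual}
\langle f,\nabla\phi\rangle=\langle\hat\xi,v\rangle+\sum_x\xi(x)\bigl(v(x)-(v)_{I_x}\bigr)+\langle h,\nabla v\rangle .
\end{equation}
The first term has absolute value at most $\|\hat\xi\|_*\|\nabla v\|\le CnX_N^{1/2}$. For the other two, put
\[
\Sigma=\sum_x|\xi(x)|\sum_{\rho\le r_x}D_x(\rho),
\]
with $\rho$ dyadic and $D_x$ as in Lemma \ref{pert}. Poincar\'e's inequality gives $|(v)_{Q_{\rho/2}(x)}-(v)_{Q_\rho(x)}|\le CD_x(\rho)$, where $Q_{1/2}(x)=\{x\}$. So the second term in \eqref{dual} is bounded by $C\Sigma$.

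For the third term, note that $|\bar\xi|\le CX_N^{1/q}$, and that $|\xi(x)|\le C$ whenever $r_x<3L$. The bound on $h$ gives
\[
|\langle h,\nabla v\rangle|\le CnX_N^{1/q}+C\sum_{x:\,r_x\ge3L}|\xi(x)|\,\|\nabla v\|_{Q_{3L}(x)}\le CnX_N^{1/q}+C\Sigma .
\]

To bound $\Sigma$, apply Lemma \ref{pert} with $K^*$ and $r=r_x$, and use $|\xi(x)|\le r_x^{d-1}$:
\[
\Sigma\le C\sum_xr_x^{d/2}\|\nabla v\|_{I_x}+C\sum_x|\xi(x)|\kappa(r_x)^{1/q}\|f\|_{q',I_x}.
\]
By H\"older's inequality and \eqref{overlap}, this is at most
\[
C\Bigl(\sum_x\nu_x^2r_x^d\Bigr)^{1/2}\|\nabla v\|
+C\Bigl(\sum_x\nu_x^{2q/q'}|\xi(x)|^q\kappa(r_x)\Bigr)^{1/q}\|f\|_{q'} .
\]
Since $q\le2\le q'$, \eqref{Mq} gives $\Sigma\le CnX_N^{1/q}$.
\end{proof}

\subsection{Existence of random gradient states with given tilt}

We identify $[0,N)^d$ with $\T$, so that all the $X_N$ are functions of one i.i.d.\ field on $\Z^d$.

\begin{lem}\label{EX}
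If $d\ge3$ and $\E M_q(\xi(0))<\infty$, then $\sup_N\E X_N<\infty$.
\end{lem}

\begin{proof}
By \eqref{Mq}, $\E r_0^d<\infty$. The variable $\nu_x-1$ is a sum of independent indicators, with mean at most $\E(4r_0+1)^d$. So $\E\nu_x^2\le C$. Since $\nu_x$ is independent of $\xi(x)$, the second part of $X_N$ has bounded expectation.

H\"older's inequality and \eqref{PS} give $|(v)_{I_x}-(v)_\T|\le Cr_x^{1-d/2}\|\nabla v\|$. This includes the case $I_x=\T$, where the left side vanishes. Hence the $x$th summand of $\hat\xi$ has squared $\|\cdot\|_*$-norm at most $C\xi(x)^2r_x^{2-d}\le Cr_x^d$. The summands are independent. The function $\E\hat\xi$ is constant by shift invariance and has sum zero, so it vanishes. Adding variances, we get $\E\|\hat\xi\|_*^2\le Cn\,\E r_0^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{env}(i), $|V'(s)|\le C(1+|s|)$. Necessity therefore follows from Theorem \ref{nec}.

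Assume $(\mathrm C_q)$. This condition is the same for all $q\in[1,\alpha)$, so we may suppose $q>1$. Put
\[
G(s)=\tfrac A2(1+s^2)^{q/2},\qquad \mathcal G(\phi)=\sum_\T G(u+\nabla\phi).
\]
The function $G$ is convex and at most $\frac A2(1+s^2)$. So $U=V-G$ satisfies \eqref{V} with different constants. Let $H$ be given by \eqref{H} with $\zeta=\xi-\bar\xi$. Let $\phi_*$ minimize $H-\mathcal G$; it is a ground state for $U$. For every $\phi$,
\[
-H(\phi)+\tfrac12\mathcal G(\phi)\le-H(\phi_*)+\mathcal G(\phi_*)-\tfrac12\mathcal G(\phi).
\]
By \eqref{tree}, it follows that
\[
\int e^{-H+\mathcal G/2}\,d\phi\le\exp\bigl(-H(\phi_*)+\mathcal G(\phi_*)+Cn\bigr).
\]
For a lower bound on $Z$, let $\psi(0)=0$ and let the other $\psi(x)$ be independent and uniform on $[-\frac12,\frac12]$. Since $V''\le C_2$, the mean of $H(\phi_*+\psi)$ is at most $H(\phi_*)+Cn$. Jensen's inequality gives $Z\ge\exp(-H(\phi_*)-Cn)$. In the quotient $H(\phi_*)$ cancels, and we obtain
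\begin{equation}\label{temp}
\tfrac12\mu_N(\mathcal G)\le\log\mu_N(e^{\mathcal G/2})\le\mathcal G(\phi_*)+Cn\le C\bigl(n+\|\nabla\phi_*\|_q^q\bigr).
\end{equation}

Almost every realization of $\xi$ has the following three properties.
\begin{itemize}
\item Its periodizations, in which only the shift is now random, converge in law to the i.i.d.\ environment.
\item $\max_{x\in[0,N)^d}r_x=o(N)$, by the Borel--Cantelli lemma and $\E r_0^d<\infty$.
\item $\liminf_NX_N<\infty$, by Lemma \ref{EX} and Fatou's lemma.
\end{itemize}
Fix one such realization, and a sequence of $N$ along which $X_N$ is bounded. By \eqref{temp} and Proposition \ref{det}, $n^{-1}\mu_N(\mathcal G)$ is bounded along this sequence. Lemma \ref{limit} with $\Psi=G$ gives a random gradient state with tilt $u$ and a finite $q$th moment.
\end{proof}

\subsection{Bounded perturbations of uniformly convex potentials}

Here we can resample the field one site at a time, as is done for finite variance in \cite{DHP}. We combine the truncation estimate of \cite{B6} with a martingale inequality of von Bahr--Esseen type \cite{BE}.

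\begin{proof}[Proof of Theorem \ref{gen}(a)]
Fix $q\in(1,\alpha)$ and put $\Psi(s)=(1+s^2)^{q/2}-1$. Let $H_0$ be given by \eqref{H} with potential $V_0$ and $\zeta=\xi-\bar\xi$, and let $\phi_0$ be its minimizer. Let $\phi_0^x$ be the minimizer after $\xi(x)$ is replaced by an independent copy $\xi'(x)$, and put $m=\xi(x)-\xi'(x)$.

If $m\ne0$, subtracting the two Euler--Lagrange equations shows that $w=(\phi_0-\phi_0^x)/m$ solves $\nabla^*(a\nabla w)=1_{\{x\}}-1/n$ for some $a\ge A$. Normalize $w$ to have median zero. Testing with $w_k=(w\wedge k)\vee(-k)$ gives $A\|\nabla w_k\|^2\le2k$. By \eqref{PS}, $\#\{|w|\ge k\}\le Ck^{-d/(d-2)}$. Taking $k=t^{(d-2)/(d-1)}$, we get
\[
\#\{b:|\nabla w(b)|>t\}\le Ck^{-d/(d-2)}+Ckt^{-2}\le Ct^{-\alpha}.
\]
As $q<\alpha<2$, this implies
\begin{equation}\label{one}
\sum_\T\Psi(\nabla\phi_0-\nabla\phi_0^x)\le C|m|^\alpha\int_0^\infty\Psi'(t)t^{-\alpha}\,dt\le C|m|^\alpha .
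\end{equation}

We have $|\Psi'(s+t)-\Psi'(s)|\le C\min(|t|,|t|^{q-1})$, and therefore
\begin{equation}\label{smooth}
\Psi(s+t)\le\Psi(s)+\Psi'(s)t+C\Psi(t).
\end{equation}
For fixed $N$, $\nabla\phi_0(b)$ is a Lipschitz function of $\xi$, so it lies in $L^\alpha$. It has mean zero by shift invariance. Reveal the $\xi(x)$ one at a time. The increments of the resulting martingale are conditional expectations of $\nabla\phi_0(b)-\nabla\phi_0^x(b)$. By \eqref{smooth}, Jensen's inequality and \eqref{one},
\[
\E\sum_\T\Psi(\nabla\phi_0)\le C\sum_x\E\sum_\T\Psi(\nabla\phi_0-\nabla\phi_0^x)\le Cn .
\]

Finally, uniform convexity gives $H_0(\phi_0+\psi)\ge H_0(\phi_0+\psi/2)+\frac{3A}8\|\nabla\psi\|^2$. The substitution $\psi\mapsto\psi/2$ then yields
\[
\mu_N\Bigl(\exp\bigl(\tfrac{3A}8\|\nabla(\phi-\phi_0)\|^2\bigr)\Bigr)\le2^n\exp\bigl(2dn\sup|V-V_0|\bigr).
\]
So $\mu_N(\|\nabla(\phi-\phi_0)\|^2)\le Cn$, and hence $\E\mu_N(\sum_\T\Psi(\eta))\le Cn$. Apply Lemma \ref{limit}.
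\end{proof}

\section{Model B}\label{secB}

\begin{proof}[Proof of Theorem \ref{B}]
Consider the periodization $\omega_N$. Restricting the integral to $|\phi(x)|\le1/2$ gives $Z\ge\exp(-\sum_bB_b')$. By Jensen's inequality, the bound $V_b\ge\Phi-B_b$ and \eqref{tree},
\[
\frac12\mu_N\Bigl(\sum_\T\Phi(\eta)\Bigr)\le\log\mu_N\Bigl(e^{\frac12\sum_\T\Phi(\eta)}\Bigr)\le\sum_b(B_b+B_b')+Cn .
\]
Take expectations and apply Lemma \ref{limit}.
\end{proof}

A field which is the divergence of a stationary vector field can be moved into the potentials. This reduces the remaining statement to model B.

\begin{proof}[Proof of Theorem \ref{gen}(b)]
We first find a covariant vector field $J$ with $\nabla^*J=\xi$ and $\E|J(b)|^{p'}<\infty$. If $p\ge2$, apply Theorem \ref{main} to the potential $s^2/2$ with $q=p'$, and use \eqref{div}. If $p<2$, take $J(x)=\sum_y\nabla\Gamma(x-y)\xi(y)$. This series converges in $L^{p'}$ by the Marcinkiewicz--Zygmund inequality, since $\nabla\Gamma\in\ell^2$ for $d\ge3$.

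Put $V_b(s)=V(s)-J(b)s$. For finitely supported $\psi$ we have $\langle J,\nabla\psi\rangle=\langle\xi,\psi\rangle$. So these potentials, with zero field, define the same kernels $\mu_\Lambda^\eta$ as model A. By Young's inequality,
\[
V_b(s)\ge\tfrac A2|s|^p-B-C|J(b)|^{p'} ,
\]
and clearly $B_b'\le C(1+|J(b)|)$. Theorem \ref{B} applies with $\Phi(s)=\frac A2|s|^p$. Composing the resulting state with the covariant map $\xi\mapsto(V_b)$ completes the proof.
\end{proof}

\end{document}
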